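\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools, amssymb, amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\fra}{\mathfrak{a}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\allowdisplaybreaks
\title{Backward Uniqueness for Parabolic Equations with Sobolev Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study backward uniqueness for
\[
	\partial_t u=\dv(A(t,x)\nabla u)
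\]
in $d\ge2$ space dimensions, where $A$ is real, symmetric, bounded and uniformly elliptic.
Let $2\le p<\infty$. We prove that backward uniqueness holds on the torus for all $A$ in the space-time Sobolev space $W^{s,p}$ if and only if
\[
	s\ge 1+\frac{d-1}{p}.
\]
The classical theory requires $s>1+\frac dp$. In particular $A\in H^{(d+1)/2}$ is sufficient, although such coefficients may be discontinuous, while $A\in W^{1,p}$ for all finite $p$ is not.
Sufficiency also holds on $\R^d$ and for the Dirichlet problem on bounded $C^2$ domains. It allows lower order terms and comes with a logarithmic stability estimate.
\end{abstract}

\section{Introduction}
This article concerns the regularity that the coefficients of a parabolic equation must have for solutions to be determined by their final values.
Let $d\ge2$ and $T>0$. Let $\Omega$ be the torus $\T^d=(\R/2\pi\mathbb Z)^d$, the space $\R^d$, or a bounded domain of class $C^2$.
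Put $H=L^2(\Omega)$ and $V=H^1_0(\Omega)$, so that $V=H^1(\Omega)$ in the first two cases.
By a \emph{coefficient matrix} we mean a measurable function $A$ on $(0,T)\times\Omega$ whose values are real symmetric $d\times d$ matrices such that, for some $\kappa\ge1$,
\begin{equation}\label{eq:ell}
	\kappa^{-1}\abs{\xi}^2\le A(t,x)\xi\cdot\xi\le\kappa\abs{\xi}^2\quad(\xi\in\R^d).
\end{equation}
Solutions of
\begin{equation}\label{eq:heat}
	\partial_t u=\dv(A\nabla u)
\end{equation}
are taken in $L^2(0,T;V)\cap H^1(0,T;V')\hookrightarrow C([0,T];H)$.
We say that \emph{backward uniqueness} holds for $A$ if $u=0$ is the only solution with $u(T)=0$.
The basic result goes back to Lions and Malgrange \cite{LM60}. The method of logarithmic convexity \cite{AN67,BT73,Ghi86} gives it in the following form.

\begin{theorem}\label{thm:LM}
	Backward uniqueness holds if $\partial_tA\in L^1(0,T;L^\infty(\Omega))$.
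\end{theorem}

Lions and Malgrange asked whether differentiability in time is needed. Some regularity is necessary by Miller's example \cite{Mil74}, and the minimal regularity is known if it is measured by a modulus of continuity in time \cite{DP05}.
We consider the problem in the scale $W^{s,p}((0,T)\times\Omega)$.
Here Theorem~\ref{thm:LM} applies for $s>1+\frac dp$. To our knowledge the range $1\le s<1+\frac dp$, which contains the case $A\in W^{1,p}$, has remained open.

We show that the critical exponent is $1+\frac{d-1}p$.
For every $1<p<\infty$ backward uniqueness holds under the Besov condition
\begin{equation}\label{eq:hyp}
	\nabla_{t,x}A\in L^{p'}\big(0,T;B^{(d-1)/p}_{p,p}(\Omega)\big),\qquad \tfrac1p+\tfrac1{p'}=1
\end{equation}
(see Theorem~\ref{thm:BU}). This condition allows $\partial_tA(t)$ to be unbounded for almost every $t$.
On the torus the order $\frac{d-1}p$ cannot be lowered for any $p$, even if $L^{p'}$ is replaced by $L^\infty$. A single equation without lower order terms shows this (see Theorem~\ref{thm:ex}).
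For $p\ge2$ it follows that backward uniqueness holds for all $A\in W^{s,p}((0,T)\times\T^d)$ exactly when $s\ge1+\frac{d-1}p$ (see Corollary~\ref{cor:sharp}).

The number $d-1$ is the codimension of a curve.
The Dirichlet quotient of a solution can increase quickly only while the solution is close to being an eigenfunction.
We prove that such a function has at most a fraction $O(r)$ of its energy in a ball of radius $r$.
Thus its energy is spread at least as much as arc length on a curve, and a trace inequality can replace the bound on $\partial_t A$ in $L^\infty$.
At the critical exponent this costs a single logarithm, which Gronwall's lemma still tolerates.
In the counterexample the energy does concentrate on a closed geodesic.

Let us compare these results with earlier work.
Del Santo and Prizzi \cite{DP05} proved backward uniqueness on $\R^d$ for coefficients which are Osgood continuous in $t$, uniformly in $x$.
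Their assumptions on the dependence on $x$ were weakened in \cite{DP15,DJP15}. Conditional stability was obtained in \cite{CDP20}, and in \cite{DP22} the Osgood condition is allowed to degenerate at one instant.
All these results measure the regularity in time by the supremum norm in space. The Osgood condition holds throughout $W^{s,p}$ only for $s\ge1+\frac{d+1}p$.
At our threshold the best general H\"older exponent is $1-\frac2p$, and for $p=2$ continuity may fail.

Miller's counterexample has H\"older exponent $\frac16$. Mandache \cite{Man98} reached all exponents below $1$, and \cite{DP05} contains examples, with lower order terms, for every modulus violating Osgood's condition.
In these constructions the diffusivity oscillates everywhere in space at once. By Theorem~\ref{thm:LM}, oscillations that depend on $t$ alone cannot produce an example in $W^{1,1}$.
We keep the device of passing from one Fourier mode to the next, which goes back to Pli\'s \cite{Pli63} and Miller (see also \cite{KLP25}), but confine the oscillation to shrinking tubes.

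The proof of uniqueness combines several known techniques.
Dirichlet quotients are used as in \cite{AN67,BT73}; logarithmic corrections to this method appear in \cite{Kuk07}.
Bounds of order $r$ on balls are familiar for the Helmholtz equation from Agmon and H\"ormander \cite{AH76}. Perthame and Vega \cite{PV99} derived them with Morawetz multipliers; see \cite{CDL16} for variable leading coefficients.
We use a multiplier of this kind in a situation where $\nabla A$ is unbounded.
To justify the computations we regularize in time and use maximal regularity and a product rule for non-autonomous forms, as in \cite{Die15}.

Section~2 fixes the notation and contains three auxiliary inequalities.
The central estimate, Proposition~\ref{prop:key}, is proved in Section~3, and backward uniqueness is deduced from it in Section~4.
The counterexample occupies Section~5.
Section~6 contains the characterization in $W^{s,p}$ and two further applications.

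\section{Coefficients and function spaces}\label{sec:prelim}
All functions are real, and may be vector or matrix valued.
We write $\norm{\cdot}$ and $(\cdot\,|\,\cdot)$ for the norm and scalar product of $L^2$, and $\norm{\cdot}_q$ for the norm of $L^q$.
Integrals without a specified domain are over $\Omega$.
For $x$ in $\R^d$, or in $\T^d$ if $\Omega=\T^d$, we denote by $B(x,r)$ the set of points of $\Omega$ at distance less than $r$ from $x$.

In Sections~2--4 we fix $1<p<\infty$ and set
\[
	\sigma=\frac{d-1}p,\qquad \B=B^\sigma_{p,p}(\Omega).
\]
In these sections, constants denoted by $C$ depend only on $\Omega$, $p$ and $\kappa$.
On a bounded domain $\B$ is defined by restriction. We need two standard facts (see \cite{Tri83}).
First, every $F\in\B$ is the restriction of a series $\sum_{j\ge0}F_j$ of functions on $\R^d$ or $\T^d$, where $F_j$ has Fourier support in $\{\abs\xi\le2^{j+1}\}$ and
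\begin{equation}\label{eq:LP}
	\sum_{j\ge0}2^{j\sigma p}\norm{F_j}_p^p\le C\norm F_\B^p.
\end{equation}
Second, $\B\hookrightarrow L^{dp}(\Omega)$ by the Sobolev embedding theorem. Note that $dp>d$.

\begin{lemma}\label{lem:mult}
	Let $F\in L^{dp}(\Omega)$, $w\in H^1(\Omega)$ and $\varepsilon>0$. Then
	\[
		\norm[\big]{\abs F\abs w}\le\varepsilon\norm w_{H^1}+C_\varepsilon\norm F_{dp}^{p'}\norm w.
	\]
\end{lemma}
\begin{proof}
	By the inequalities of H\"older and Gagliardo--Nirenberg the left hand side is at most $C\norm F_{dp}\norm w^{1/p'}\norm w_{H^1}^{1/p}$. Now use Young's inequality.
\end{proof}

For a coefficient matrix $A$ which does not depend on $t$ we put
\[
	Lu=-\dv(A\nabla u),\qquad D(L)=\{u\in V: Lu\in H\}.
\]

\begin{lemma}\label{lem:H2}
	Suppose $N\ge1$ and $\norm{\nabla A}_\B\le N$. Then $D(L)=H^2(\Omega)\cap V$ and
	\[
		\norm u_{H^2}\le C\big(\norm{Lu}+N^{p'}\norm u_{H^1}\big)\quad(u\in D(L)).
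	\]
\end{lemma}
\begin{proof}
	We only use that $\norm{\nabla A}_{dp}\le CN$. Lemma~\ref{lem:mult} gives $H^2\cap V\subset D(L)$.
	For Lipschitz $A$ the converse inclusion is classical \cite[Theorems~8.8 and~8.12]{GT01}, and
	\[
		\norm u_{H^2}\le C\big(\norm{Lu}+\norm[\big]{\abs{\nabla A}\abs{\nabla u}}+\norm u_{H^1}\big).
	\]
	As usual, this follows by differentiating the localized equation and testing with the corresponding derivative of $u$. Near a flattened boundary one does so for the tangential derivatives and reads off the second normal derivative from the equation.
	Lemma~\ref{lem:mult} with small $\varepsilon$ now gives the stated estimate.

	In general, since $dp>d$, there are Lipschitz symmetric matrices $A_n\to A$ uniformly with $\norm{\nabla A_n}_{dp}\le CN$. Let $L_n$ be the corresponding operators and let $u\in D(L)$.
	The solutions $u_n\in V$ of $L_nu_n+u_n=Lu+u$ converge to $u$ in $V$, and therefore $L_nu_n\to Lu$ in $H$.
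	The estimate for $u_n$ passes to the limit.
\end{proof}

The next lemma is an endpoint form of the trace inequality for one-dimensional sets (compare \cite{JW84}).

\begin{lemma}\label{lem:trace}
	Let $w\in H^1(\Omega)$ satisfy $\int_{B(x,r)}\abs w^2\le Mr$ for all $x$ and all $0<r\le1$. Then for $F\in\B$ and $\lambda\ge1$
	\[
		\int\abs F\abs w^2\le C\norm F_\B\Big[M^{1/p}\big((1+\log\lambda)\norm w^2\big)^{1/p'}+\lambda^{-1/2}\norm w\norm w_{H^1}\Big].
	\]
\end{lemma}
\begin{proof}
	Write $F=\sum F_j$ as in \eqref{eq:LP}. Extend $w$ to $\R^d$ by zero, or periodically if $\Omega=\T^d$.
	We have $F_j=F_j*\varphi_j$, where $\varphi_j=2^{jd}\varphi(2^j\cdot)$ for a fixed Schwartz function $\varphi$. Hence $\abs{F_j}^p\le C\abs{F_j}^p*\abs{\varphi_j}$.
	Dividing $\R^d$ into cubes of diameter $2^{-j}$ we see that
	\[
		\sup_y\int_{\R^d}\abs{\varphi_j(x-y)}\abs{w(x)}^2\,dx\le C2^{j(d-1)}M.
	\]
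	Thus $\int\abs{F_j}^p\abs w^2\le CM2^{j\sigma p}\norm{F_j}_p^p$ by Fubini's theorem.
	We apply H\"older's inequality, first for the measure $\abs w^2dx$ and then for the sum. For every integer $J\ge1$ this gives
	\[
		\sum_{j<J}\int\abs{F_j}\abs w^2\le C\norm F_\B M^{1/p}\big(J\norm w^2\big)^{1/p'}.
	\]

	Next let $q=\max\{p,d\}$ and $\gamma=\frac dq-\frac1p>0$. Bernstein's inequality gives $\norm{F_j}_q\le C2^{-\gamma j}\norm F_\B$.
	Since $q\ge d$, the Gagliardo--Nirenberg inequality gives $\norm w_{2q'}^2\le C\norm w\norm w_{H^1}$. Therefore
	\[
		\sum_{j\ge J}\int\abs{F_j}\abs w^2\le C2^{-\gamma J}\norm F_\B\norm w\norm w_{H^1}.
	\]
	Choose the least $J\ge1$ with $2^{-\gamma J}\le\lambda^{-1/2}$.
\end{proof}

\section{A non-concentration estimate}\label{sec:key}
In this section $A$ does not depend on $t$, and $\norm{\nabla A}_\B\le N$ for some $N\ge1$.
We fix $\lambda\ge1$ and $u\in D(L)$, and set
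\[
	f=Lu-\lambda u,\qquad w=(\nabla u,\sqrt\lambda\,u),\qquad \ell=A\nabla u\cdot\nabla u-\lambda u^2.
\]
Lemma~\ref{lem:H2} implies
\begin{equation}\label{eq:wH1}
	\norm w_{H^1}\le C\big(\norm f+(\sqrt\lambda+N^{p'})\norm w\big).
\end{equation}
Error terms will be measured by
\[
	R=\norm f^2+\norm w^2+\int\abs{\nabla A}\abs w^2,
\]
which is finite by Lemma~\ref{lem:mult}. We begin with a consequence of Rellich's identity.

\begin{lemma}\label{lem:rellich}
	Let $X\in W^{1,dp}(\Omega;\R^d)$ have bounded support, and let $(DX)_{kj}=\partial_jX_k$. Then
	\[
		\abs[\Big]{2\int (DX\,A\nabla u)\cdot\nabla u-\int\ell\dv X}\le C\norm X_\infty R.
	\]
\end{lemma}
\begin{proof}
	By Lemmas~\ref{lem:mult} and~\ref{lem:H2}, both $A\nabla u$ and $X\cdot\nabla u$ belong to $H^1(\Omega)$.
	If $\Omega$ has a boundary, then $u=0$ and $\nabla u=(\partial_\nu u)\nu$ on it, where $\nu$ is the outer normal. Integration by parts gives
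	\begin{multline*}
		2\int f\,X\cdot\nabla u=2\int(DX\,A\nabla u)\cdot\nabla u-\int\ell\dv X\\
		-\int\big((X\cdot\nabla)A\big)\nabla u\cdot\nabla u-\int_{\partial\Omega}(X\cdot\nu)(A\nu\cdot\nu)\abs{\nabla u}^2.
	\end{multline*}
	If $\partial\Omega\ne\emptyset$, we first use this identity for a fixed $C^1$ extension of $\nu$ and obtain $\int_{\partial\Omega}\abs{\nabla u}^2\le CR$.
	The identity for $X$ then proves the lemma.
\end{proof}

\begin{proposition}\label{prop:morrey}
	Suppose $\sqrt\lambda\ge N^{p'}$. Then for all $x_0$ and all $r>0$
	\[
		\int_{B(x_0,r)}\abs w^2\le CrR.
	\]
\end{proposition}
\begin{proof}
	Put $h=\lambda^{-1/2}\le1$, so that $\abs u\le h\abs w$. Write $B_r=B(x_0,r)$ and
	\[
		M(r)=\sup_{x,\ r'\ge r}\ \frac1{r'}\int_{B(x,r')}\abs w^2<\infty.
	\]
	We first show that
	\begin{equation}\label{eq:large}
		\frac1r\int_{B_r}\abs w^2\le CR+C\frac hrM(r)\quad(r\ge h).
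	\end{equation}
	This is clear for $r>\frac12$, so let $h\le r\le\frac12$.
	Fix a smooth function $\zeta\colon\R^d\to[0,1]$ which equals $1$ for $\abs z\le1$ and vanishes for $\abs z\ge2$. With $z=x-x_0$ set
	\[
		\varrho=(r^2+\abs z^2)^{1/2},\qquad Y=\zeta(z)\frac z\varrho,\qquad X=AY,\qquad\psi=\tr(A\,DY).
	\]
	This also makes sense on the torus, since $2<\pi$. We have $\abs Y\le1$, $\abs{DY}\le C\varrho^{-1}$, $\abs{D^2Y}\le C\varrho^{-2}$ and
	\[
		DY\xi\cdot\xi\ge(\zeta r^2\varrho^{-3}-C)\abs\xi^2\quad(\xi\in\R^d).
	\]
	Moreover $\abs{DX-A\,DY}+\abs{\dv X-\psi}\le C\abs{\nabla A}$, and the symmetry of $A$ gives
	$(A\,DY\,A\nabla u)\cdot\nabla u=DY(A\nabla u)\cdot A\nabla u$.
	Hence Lemma~\ref{lem:rellich} yields
	\[
		\frac1r\int_{B_{2r}}\abs{\nabla u}^2\le CR+C\abs[\Big]{\int\ell\psi}.
	\]
	Testing $Lu-\lambda u=f$ with $\psi u\in V$ we find
	\[
		\int\ell\psi=\int f\psi u-\int u\,A\nabla u\cdot\nabla\psi.
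	\]
	Here $\psi$ vanishes outside $B_2$, $\abs\psi\le C/r$ and $\abs{\nabla\psi}\le C(r^{-1}\abs{\nabla A}+\varrho^{-2})$.
	A decomposition into dyadic annuli shows $\int_{B_2}\varrho^{-2}\abs w^2\le 5M(r)/r$. Since $h\le r$, we conclude that
	\begin{equation}\label{eq:grad}
		\frac1r\int_{B_{2r}}\abs{\nabla u}^2\le CR+C\frac hrM(r).
	\end{equation}
	Testing the same equation with $\zeta(z/r)^2u$ gives
	\[
		\lambda\int_{B_r}u^2\le C\int_{B_{2r}}\abs{\nabla u}^2+C\frac hr\int_{B_{2r}}\abs w^2+h\norm f\norm w.
	\]
	Together with \eqref{eq:grad} this proves \eqref{eq:large}.

	Let $K\ge1$ be at least twice the constant in \eqref{eq:large}.
	Taking the supremum over $x_0$ and $r\ge Kh$ we get $M(Kh)\le CR+\frac12M(Kh)$.
	Thus $M(h)\le KM(Kh)\le CR$, which is the assertion for $r\ge h$.

	Now let $r<h$. Put $\chi=\zeta(z/h)$ and $\tilde u=\chi u\in D(L)$, and define $\tilde f$ and $\tilde w$ from $\tilde u$ as above.
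	Let $E^2=\int_{B_{2h}}\abs w^2$. We have just shown that $E^2\le ChR$. Clearly $\norm{\tilde w}\le CE$, and
	\[
		\tilde f=\chi f-2A\nabla\chi\cdot\nabla u-u\dv(A\nabla\chi).
	\]
	The term containing derivatives of $A$ is estimated by Lemma~\ref{lem:mult}:
	\[
		\norm[\big]{\abs{\nabla A}\abs{u\nabla\chi}}\le\norm{u\nabla\chi}_{H^1}+CN^{p'}\norm{u\nabla\chi}\le Ch^{-1}E.
	\]
	Hence $\norm{\tilde f}\le\norm f+Ch^{-1}E$, and \eqref{eq:wH1} for $\tilde u$ gives
	\[
		\norm{\tilde w}\norm{\tilde w}_{H^1}\le CE\big(\norm f+h^{-1}E\big)\le CR.
	\]
	If $\Omega$ has a boundary, we extend $\tilde w$ to $\R^d$ by an operator which is bounded on $L^2$ and on $H^1$.
	By the one-dimensional Sobolev inequality, the integral of $\abs{\tilde w}^2$ over any slice $\{x_1=c\}$ is at most $C\norm{\tilde w}\norm{\tilde w}_{H^1}$.
	Since $\tilde w=w$ on $B_r$, integration over an interval of values $c$ of length $2r$ finishes the proof.
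\end{proof}

The quantity $R$ still contains $\nabla A$. Lemma~\ref{lem:trace} allows us to absorb this term without any smallness assumption.

\begin{proposition}\label{prop:key}
	Let $F\in\B$ with $\norm F_\B\le N$. Then for all $\lambda\ge1$ and $u\in D(L)$
	\[
		\int\abs F\abs{\nabla u}^2\le\norm{Lu-\lambda u}^2+CN^{p'}(1+\log\lambda)\big(\norm{\nabla u}^2+\lambda\norm u^2\big).
	\]
\end{proposition}
\begin{proof}
	If $\sqrt\lambda<N^{p'}$, then Lemma~\ref{lem:mult} and \eqref{eq:wH1} give
	\[
		\int\abs F\abs w^2\le C\norm w\big(\norm f+N^{p'}\norm w\big)\le\norm f^2+CN^{p'}\norm w^2.
	\]
	Let $\sqrt\lambda\ge N^{p'}$ and put $S=\int(\abs F+\abs{\nabla A})\abs w^2<\infty$.
	By Proposition~\ref{prop:morrey} we may apply Lemma~\ref{lem:trace} with $M=CR$, both to $F$ and to $\nabla A$.
	Using also \eqref{eq:wH1}, $N\le\sqrt\lambda$, $\norm f^2\le R$ and Young's inequality, we obtain
	\begin{align*}
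		S&\le CNR^{1/p}\big((1+\log\lambda)\norm w^2\big)^{1/p'}+C\norm w\norm f+CN\norm w^2\\
		&\le\tfrac12R+CN^{p'}(1+\log\lambda)\norm w^2.
	\end{align*}
	Since $R\le S+\norm f^2+\norm w^2$, the assertion follows.
\end{proof}

\section{Backward uniqueness with a lower bound}\label{sec:BU}
We return to time dependent coefficients and write
\[
	L(t)u=-\dv(A(t)\nabla u),\qquad \fra(t,u,v)=\int A(t)\nabla u\cdot\nabla v.
\]

\begin{theorem}\label{thm:BU}
	Let $1<p<\infty$, let $A$ be a coefficient matrix satisfying \eqref{eq:hyp}, and let $0\le\beta\in L^2(0,T)$.
	Suppose that $u\in L^2(0,T;V)\cap H^1(0,T;V')$ and that $g=u'+Lu$ satisfies
	\begin{equation}\label{eq:ineq}
		g(t)\in H,\qquad\norm{g(t)}\le\beta(t)\norm{u(t)}_{H^1}\quad(\text{a.e. }t\in(0,T)).
	\end{equation}
	If $u(T)=0$, then $u=0$. Moreover, if $u(0)\in V\setminus\{0\}$, then
	\begin{equation}\label{eq:lower}
		\norm{u(T)}\ge\norm{u(0)}\exp\bigg(-K\Big(\frac{\norm{u(0)}_{H^1}}{\norm{u(0)}}\Big)^{K}\bigg).
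	\end{equation}
	Here $K\ge1$ depends only on $\Omega$, $p$, $\kappa$, $T$ and upper bounds for $\norm\beta_{L^2(0,T)}$ and $\norm{\nabla_{t,x}A}_{L^{p'}(0,T;\B)}$.
\end{theorem}

Condition \eqref{eq:ineq} allows terms $b\cdot\nabla u+cu$ with $b,c\in L^2(0,T;L^\infty(\Omega))$.
We use the following special case of \cite[Proposition~3.5 and Corollary~5.2]{Die15}, applied to the coercive symmetric form $\fra+(\cdot\,|\,\cdot)$.

\begin{lemma}\label{lem:MR}
	Let $A\in C^1([0,T];L^\infty(\Omega))$ be a coefficient matrix.
	Let $P\colon[0,T]\to\mathcal L(V,H)$ be weakly measurable with $\norm{P(t)}\le\beta(t)$, where $\beta\in L^2(0,T)$.
	Then for every $u_0\in V$ the problem
	\[
		v'+Lv=Pv,\qquad v(0)=u_0
	\]
	has a solution $v\in H^1(0,T;H)\cap C([0,T];V)$ with $Lv\in L^2(0,T;H)$. The function $\fra(\cdot,v,v)$ is absolutely continuous and
	\[
		\fra(\cdot,v,v)'=2(Lv\,|\,v')+\int\partial_tA\,\nabla v\cdot\nabla v.
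	\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:BU}]
	It suffices to prove \eqref{eq:lower}. Indeed, $u(t_0)\in V$ for almost every $t_0$. If $u(T)=0$, then \eqref{eq:lower} on $[t_0,T]$ forces $u(t_0)=0$.

	We first prove \eqref{eq:lower} for the function $v$ of Lemma~\ref{lem:MR}, where $u_0\ne0$ and $A$ satisfies both \eqref{eq:hyp} and the assumption of that lemma.
	Put $N(t)=1+\norm{\partial_tA(t)}_\B+\norm{\nabla A(t)}_\B$.
	On any interval $[0,T_0]$ on which $v$ does not vanish we define
	\[
		\Lambda=1+\frac{\fra(\cdot,v,v)}{\norm v^2},\qquad f_0=Lv-(\Lambda-1)v.
	\]
	Then $(f_0\,|\,v)=0$, $\norm v_{H^1}^2\le\kappa\Lambda\norm v^2$ and $v'=Pv-f_0-(\Lambda-1)v$. By the product rule, almost everywhere
	\begin{align*}
		\norm v^2\Lambda'&=\int\partial_tA\,\nabla v\cdot\nabla v+2(f_0\,|\,v')\\
		&\le\int\abs{\partial_tA}\abs{\nabla v}^2-\norm{f_0}^2+\norm{Pv}^2.
	\end{align*}
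	We apply Proposition~\ref{prop:key} with $F=\partial_tA(t)$ and $\lambda=\Lambda(t)$.
	Since $\norm{Lv-\Lambda v}^2=\norm{f_0}^2+\norm v^2$, the terms $\norm{f_0}^2$ cancel and
	\[
		\Lambda'\le C(N^{p'}+\beta^2)\,\Lambda(1+\log\Lambda).
	\]
	Gronwall's lemma for $1+\log\Lambda$ gives
	\[
		\Lambda(t)\le\big(e\Lambda(0)\big)^{K_0},\qquad K_0=\exp\Big(C\int_0^T(N^{p'}+\beta^2)\,dt\Big).
	\]
	Furthermore $\Lambda(0)\le\kappa\norm{u_0}_{H^1}^2/\norm{u_0}^2$ and
	\[
		(\log\norm v)'=1-\Lambda+\frac{(Pv\,|\,v)}{\norm v^2}\ge-C(\Lambda+\beta^2).
	\]
	Integrating, we bound $\norm{v(T_0)}$ from below by the right hand side of \eqref{eq:lower}, with $u_0$ in place of $u(0)$ and with $K$ independent of $T_0$.
	So $v$ has no first zero, and we may take $T_0=T$.

	Now let $A$ and $u$ be as in the theorem, with $u(0)\in V\setminus\{0\}$. Define
	\[
		P(t)\varphi=\frac{(\varphi\,|\,u(t))_{H^1}}{\norm{u(t)}_{H^1}^2}\,g(t)\quad(\varphi\in V),
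	\]
	with $P(t)=0$ if $u(t)=0$ and on the exceptional null set. Then $g=Pu$ and $\norm{P(t)}\le\beta(t)$.
	Extend $A$ by even reflection at $t=0$ and $t=T$, and let $A_n$ be its mollification in time at scale $T/n$.
	Then $A_n\in C^1([0,T];L^\infty(\Omega))$ satisfies \eqref{eq:ell} and
	\[
		\norm{\nabla_{t,x}A_n}_{L^{p'}(0,T;\B)}\le3\norm{\nabla_{t,x}A}_{L^{p'}(0,T;\B)}.
	\]
	Along a subsequence, $A_n\to A$ almost everywhere.
	Let $v_n$ be given by Lemma~\ref{lem:MR} for $A_n$, $P$ and $u_0=u(0)$. By the first part, $v_n$ satisfies \eqref{eq:lower} with $K$ independent of $n$.
	For $z=v_n-u$ we have $z(0)=0$ and
	\[
		\tfrac12(\norm z^2)'+\kappa^{-1}\norm{\nabla z}^2\le\norm{(A_n-A)\nabla u}\norm{\nabla z}+\beta\norm z_{H^1}\norm z.
	\]
	Hence $(\norm z^2)'\le C\norm{(A_n-A)\nabla u}^2+C(1+\beta^2)\norm z^2$.
	Gronwall's lemma and dominated convergence show that $v_n(T)\to u(T)$ in $H$. This proves \eqref{eq:lower} for $u$.
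\end{proof}

\section{A counterexample}\label{sec:ex}
In this section $\Omega=\T^d$ and $x=(x_1,y)$, where $y=(x_2,\dots,x_d)\in\T^{d-1}$.

\begin{theorem}\label{thm:ex}
	There exist $T>0$, a coefficient matrix $A$ with $\kappa=2$ and a solution $u\in C^\infty([0,T]\times\T^d)$ of \eqref{eq:heat} such that $u(0)\ne0$, $u(T)=0$ and the following hold.
	\begin{itemize}
		\item[(a)] $A$ is smooth on $[0,T]\times\T^d$ outside the circle $\{t=T,\ y=0\}$.
		\item[(b)] $A\in W^{s,p}((0,T)\times\T^d)$ whenever $1<p<\infty$ and $0<s<1+\frac{d-1}p$.
		\item[(c)] $\nabla_{t,x}A\in L^\infty(0,T;W^{s,p}(\T^d))$ whenever $1<p<\infty$ and $0<s<\frac{d-1}p$.
	\end{itemize}
\end{theorem}

We first fix the parameters. For integers $j\ge j_0$ let
\[
	\tau_j=\frac1{j\log^2j},\quad\delta_j=\frac{100}j,\quad k_j=j^2,\quad m_j=(j+2)^2,\quad G_j=j^3\tau_j.
\]
As $j\to\infty$ we have $1/\tau_j=o(G_j)$ and
\begin{equation}\label{eq:param}
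	(m_j^2-k_j^2)\tau_j\sim8G_j,\qquad(m_j^2-k_{j+1}^2)\tau_j\sim4G_j,\qquad\delta_jm_j^2\tau_j\sim100G_j.
\end{equation}
Put $t_{j_0}=0$, $t_{j+1}=t_j+7\tau_j$ and $T=\lim t_j<\infty$.
On $I_j=[t_j,t_{j+1}]$ we use the variable $\theta=(t-t_j)/\tau_j\in[0,7]$.
The index $j_0$ is large. Increasing it amounts to discarding finitely many intervals and shifting time, and we do so whenever needed.
Constants in this section do not depend on $j$, but may depend on the order of the derivative being estimated.

We call a smooth function on $[0,T)\times\T^d$ \emph{flat} if the function and each of its derivatives are $O(j^{-n})$ on $I_j\times\T^d$ for every $n$.
A flat function extends smoothly by zero to $t\ge T$.

Choose $\eta\in C_c^\infty(1,2)$ and $\zeta\in C_c^\infty(\{\abs y<2\})$ with values in $[0,1]$, such that $\eta=1$ on $[\frac54,\frac74]$ and $\zeta(y)=1$ for $\abs y\le1$. Set
\[
	a_j(t,y)=\delta_j\,\eta\Big(\frac{t-t_j}{\tau_j}\Big)\zeta\Big(\frac y{\tau_j}\Big),\qquad A_0=I-\sum_{j\ge j_0}a_j\,e_1\otimes e_1.
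\]
The next lemma shows that lowering the diffusivity in this thin tube slows the decay of a mode $\cos(m_jx_1)$ on the whole torus.

\begin{lemma}\label{lem:well}
	Let $v_j$ be the solution of
	\[
		\partial_tv_j=\Delta_yv_j+m_j^2a_jv_j\quad\text{on }I_j\times\T^{d-1},\qquad v_j(t_j)=e^{-G_j},
	\]
	and let $W_j$ be its mean value at $\theta=2$. Then $e^{48G_j}\le W_j\le e^{100G_j}$, and for every multi-index $\alpha$
	\begin{alignat*}{2}
		&\abs{\partial_{t,y}^\alpha v_j}\le Cj^Ce^{100G_j}&&(0\le\theta\le7),\\
		&\abs{\partial_{t,y}^\alpha v_j}\le Cj^CW_j,\quad v_j\ge e^{-C/\tau_j}W_j\qquad&&(3\le\theta\le7).
	\end{alignat*}
\end{lemma}
\begin{proof}
	The comparison principle and \eqref{eq:param} give $e^{-G_j}\le v_j\le e^{100G_j}$, and $v_j$ is constant for $\theta\le1$.
	The first bound on derivatives follows from interior estimates on parabolic cylinders of radius $1/m_j$. After rescaling these to unit size, every derivative of the potential is bounded independently of $j$.

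	Let $\phi$ be the first Dirichlet eigenfunction of the unit ball of $\R^{d-1}$, normalized by $\max\phi=1$, and let $\mu$ be its eigenvalue. By comparison on $\{\abs y<\tau_j\}$,
	\[
		v_j\ge\exp\Big(-G_j+\big(\delta_jm_j^2-\mu\tau_j^{-2}\big)\tau_j\big(\theta-\tfrac54\big)\Big)\phi(y/\tau_j)\qquad(\tfrac54\le\theta\le\tfrac74).
	\]
	The mean value of $v_j$ is non-decreasing in time. Hence $W_j\ge e^{(49+o(1))G_j}$.

	For $\theta\ge2$ the function $v_j$ is a positive solution of the heat equation.
	At times in $[\tau_j,5\tau_j]$ the heat kernel of $\T^{d-1}$ is at least $e^{-C/\tau_j}$, and each of its derivatives is $O(\tau_j^{-C})$. This gives the remaining bounds.
\end{proof}

\begin{lemma}\label{lem:drift}
	There exist a flat function $U$ with $U(0)\ne0$, a flat vector field $b$ and a symmetric matrix $A_1$ such that $A_1-A_0$ is flat and
	\begin{equation}\label{eq:drift}
		\partial_tU=\dv(A_1\nabla U)+b\cdot\nabla U.
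	\end{equation}
\end{lemma}
\begin{proof}
	For constants $c_j>0$ put $E_j(t)=c_je^{-m_j^2(t-t_j)}$ and
	\[
		P_j=c_je^{-k_j^2(t-t_j)}\cos(k_jx_2),\qquad Q_j=E_jv_j\cos(m_jx_1).
	\]
	The function $P_j$ does not depend on $x_1$, so it solves $\partial_tP_j=\dv(A_0\nabla P_j)$ for all $t<T$. The function $Q_j$ solves the same equation on $I_j$.
	We take $c_{j_0}=1$ and choose $c_{j+1}$ such that the amplitude of $P_{j+1}$ equals $E_jW_j$ at the point $\theta=5$ of $I_j$. By \eqref{eq:param} we then have on $I_j$
	\begin{equation}\label{eq:modes}
	\begin{aligned}
		P_j&=E_j\,e^{(8+o(1))G_j\theta}\cos(k_jx_2),\\
		P_{j+1}&=E_jW_j\,e^{(4+o(1))G_j(\theta-5)}\cos(k_{j+1}x_2).
	\end{aligned}
	\end{equation}
	Let $\chi\colon\R\to[0,1]$ be smooth with $\chi=0$ on $(-\infty,\frac13]$ and $\chi=1$ on $[\frac23,\infty)$. On $I_j$ define
	\[
		U=\big(1-\chi(\theta-3)\big)P_j+\chi(\theta)\big(1-\chi(\theta-6)\big)Q_j+\chi(\theta-3)P_{j+1}.
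	\]
	Near each $t_j$ we have $U=P_j$. Thus $U$ is smooth for $t<T$ and $U(t_j)\ne0$.
	Since $m_j^2\tau_j\ge jG_j$, evaluating \eqref{eq:modes} at $\theta=7$ gives
	\[
		c_{j+1}\le c_je^{-7jG_j+109G_j}\le c_je^{-jG_j}.
	\]
	Every derivative of $U$ is $O(j^Cc_je^{109G_j})$ on $I_j$. Hence $U$ is flat.

	The residual $f=\partial_tU-\dv(A_0\nabla U)$ comes only from the derivatives of the cut-offs.
	On $I_j$ it is supported in compact subsets of the three intervals
	\[
		0<\theta<1,\qquad3<\theta<4,\qquad6<\theta<7.
	\]
	On these intervals we call $P_j$, $Q_j$ and $P_{j+1}$, respectively, the dominant term of $U$. Its cut-off equals $1$ there.
	Let $\gamma(t)$ be the amplitude of $P_j$, the number $E_j(t)W_j$ and the amplitude of $P_{j+1}$, respectively.
	Lemma~\ref{lem:well} and \eqref{eq:modes} show the following on each of the three intervals.
	\begin{itemize}
		\item The function $U$ and each of its derivatives are $O(j^C\gamma)$.
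		\item The non-dominant terms of $U$, the residual $f$ and each of their derivatives are $O(j^Ce^{-G_j}\gamma)$. On the first interval this holds because $v_j=e^{-G_j}$. On the second we use $W_j\ge e^{48G_j}$ and $\theta\le4$, and on the third we use $\theta\ge6$.
		\item The dominant term has the form $a\cos(kx_i)$ with $i\in\{1,2\}$ and $k\ge1$, where $a$ does not depend on $x_i$ and $a\ge e^{-C/\tau_j}\gamma$.
	\end{itemize}
	Since $1/\tau_j=o(G_j)$, it follows that
	\[
		D:=(\partial_iU)^2+(\partial_i^2U)^2\ge e^{-C/\tau_j}\gamma^2.
	\]
	On the three intervals put $\xi=f\,\partial_i^2U/D$ and $\omega=f\,\partial_iU/D$, and put $\xi=\omega=0$ elsewhere.
	By the quotient rule these functions and each of their derivatives are $O(e^{C/\tau_j-G_j})$ on $I_j$. So they are flat. Finally
	\[
		f=\xi\,\partial_i^2U+\omega\,\partial_iU=\partial_i(\xi\,\partial_iU)+(\omega-\partial_i\xi)\,\partial_iU,
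	\]
	with no summation over $i$. Thus \eqref{eq:drift} holds with $A_1=A_0+\xi\,e_i\otimes e_i$ and $b=(\omega-\partial_i\xi)e_i$.
\end{proof}

It remains to remove the drift. We do so by transporting a suitable density to Lebesgue measure along a flow, as in Moser's argument \cite{Mos65}.

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
	Let $U$, $A_1$ and $b$ be as in Lemma~\ref{lem:drift}. We may assume $\abs{A_1-I}\le\frac14$.
	Let $\rho$ be the weak solution of the adjoint problem
	\[
		\partial_t\rho+\dv(A_1\nabla\rho-\rho b)=0,\qquad\rho(T)=1,
	\]
	which is well posed backward in time.
	The energy estimate for $\rho-1$ gives $\norm{\rho(t)-1}^2\le C\int_t^T\norm{b(t')}^2\,dt'$. On $I_j$ this is $O(j^{-n})$ for every $n$.
	We apply interior estimates on parabolic cylinders of radius $\tau_j$ contained in $(I_j\cup I_{j+1})\times\T^d$. After rescaling, every derivative of the coefficients is bounded independently of $j$.
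	Since the source term $\dv b$ in the equation for $\rho-1$ is flat, $\rho-1$ is flat. In particular we may assume $\rho\ge\frac12$.

	Each derivative of $A_1$ is $O(j^C)$ on $I_j$. Hence $Z=\rho^{-1}A_1\nabla\rho-b$ is flat, and by \eqref{eq:drift}
	\begin{equation}\label{eq:transport}
		\rho\,(\partial_tU+Z\cdot\nabla U)=\dv(\rho A_1\nabla U),\qquad\partial_t\rho+\dv(\rho Z)=0.
	\end{equation}
	Let $\Phi_t\colon\T^d\to\T^d$ solve $\partial_t\Phi_t=Z(t,\Phi_t)$ with $\Phi_T=\mathrm{id}$.
	These are diffeomorphisms, smooth in $(t,x)$ up to $t=T$, and the displacement $\Phi_t(x)-x=-\int_t^TZ(t',\Phi_{t'}(x))\,dt'$ is flat.
	The second equation in \eqref{eq:transport} gives $\rho(t,\Phi_t)\det D\Phi_t=1$. Define
	\[
		u(t,x)=U(t,\Phi_t(x)),\qquad A=(D\Phi_t)^{-1}A_1(t,\Phi_t)(D\Phi_t)^{-\top}.
	\]
	For $t<T$ and $\varphi\in C^\infty(\T^d)$, a change of variables and \eqref{eq:transport} give
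	\begin{align*}
		\int\partial_tu\;\varphi\circ\Phi_t&=\int\rho\,(\partial_tU+Z\cdot\nabla U)\,\varphi\\
		&=-\int\rho A_1\nabla U\cdot\nabla\varphi=-\int A\nabla u\cdot\nabla(\varphi\circ\Phi_t).
	\end{align*}
	So $u$ solves \eqref{eq:heat}. It is flat, and $u(t_j)\ne0$ for all $j$.
	The displacement and $A_1-A_0$ are flat, while each derivative of $A_0$ is $O(j^C)$ on $I_j$. Therefore $A-A_0$ is flat.
	After increasing $j_0$ we have \eqref{eq:ell} with $\kappa=2$, and it suffices to prove (a)--(c) for $A_0$.

	Property (a) is clear. For (b) let $S_\nu$ be the sum of the $a_j$ with $2^\nu\le j<2^{\nu+1}$.
	The supports of the $a_j$ are disjoint and have measure $O(\tau_j^d)$ in space-time. Hence
	\[
		\norm{S_\nu}_{W^{s,p}}\le C_{s,p}\,2^{\nu/p}\,2^{-\nu}\,(\nu^22^\nu)^{s-d/p}
	\]
	for all integers $s\ge0$, and by the interpolation inequality for all real $s\ge0$.
	The right hand side is summable in $\nu$ if $s<1+\frac{d-1}p$. In the same way, for $t\in I_j$,
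	\[
		\norm{\nabla_{t,x}A_0(t)}_{W^{s,p}(\T^d)}\le C_{s,p}\,\frac{\delta_j}{\tau_j}\,\tau_j^{(d-1)/p-s}.
	\]
	Since $\delta_j/\tau_j=100\log^2j$, this proves (c).
\end{proof}

\section{Applications}

\subsection*{The threshold in space-time Sobolev spaces}
For non-integer $s$ we understand $W^{s,p}$ as the Slobodeckij space $B^s_{p,p}$.

\begin{corollary}\label{cor:sharp}
	Let $d\ge2$, $2\le p<\infty$ and $s>0$. The following are equivalent.
	\begin{itemize}
		\item[(i)] For every $T>0$, backward uniqueness holds for all coefficient matrices $A\in W^{s,p}((0,T)\times\T^d)$.
		\item[(ii)] $s\ge1+\frac{d-1}p$.
	\end{itemize}
	If \textup{(ii)} holds, then backward uniqueness also holds on $\R^d$ and on bounded $C^2$ domains for all coefficient matrices with $A-I\in W^{s,p}((0,T)\times\Omega)$.
\end{corollary}
\begin{proof}
	Theorem~\ref{thm:ex} shows that (i) implies (ii).
	Assume (ii) and let $\sigma=\frac{d-1}p$. Since $p\ge2$ we have $W^{s,p}\hookrightarrow B^{1+\sigma}_{p,p}$, also for integer $s$.
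	Thus $\nabla_{t,x}A$ belongs to $B^\sigma_{p,p}$ in space-time.
	As $\sigma>0$, the description of this space by differences shows that it is contained in $L^p(0,T;B^\sigma_{p,p}(\Omega))$.
	Since $p\ge p'$, condition \eqref{eq:hyp} holds and Theorem~\ref{thm:BU} applies.
\end{proof}

For $p=2$ the sharp classes are $H^{3/2}$ in two space dimensions and $H^2$ in three.
For $1<p<2$, Theorems~\ref{thm:BU} and~\ref{thm:ex} still determine the sharp order of smoothness in \eqref{eq:hyp}, but $W^{s,p}$ need not provide the required integrability in time.
Backward uniqueness then holds for $s\ge\frac{d+1}p$, by the embedding into $H^{(d+1)/2}$.
We do not decide the remaining range $1+\frac{d-1}p\le s<\frac{d+1}p$ of the space-time scale.

\subsection*{Moving point singularities}
Let $\Omega=\T^d$ and $0<\alpha<1$. Let $a\ge0$ be smooth on $\T^d\setminus\{0\}$ and equal to $\abs x^\alpha$ near $0$.
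Let $\gamma_1,\dots,\gamma_n\colon[0,T]\to\T^d$ be Lipschitz paths, which may collide, and let $M_1,\dots,M_n$ be symmetric positive semidefinite matrices.

\begin{proposition}
	Backward uniqueness holds for
	\[
		A(t,x)=I+\sum_{i=1}^na(x-\gamma_i(t))M_i.
	\]
\end{proposition}
\begin{proof}
	We have $\nabla a\in B^s_{p,p}(\T^d)$ for $s<\alpha-1+\frac dp$. If $p>1$ is so close to $1$ that $\frac1{p'}<\alpha$, this includes $s=\frac{d-1}p$.
	Hence $\nabla_{t,x}A\in L^\infty(0,T;B^{(d-1)/p}_{p,p}(\T^d))$, and Theorem~\ref{thm:BU} applies.
\end{proof}
In general these coefficients are no better than $\alpha$-H\"older continuous in either variable, and $\alpha$ may be arbitrarily small.

\subsection*{Stability for semilinear equations}
Let $A$ be a coefficient matrix satisfying \eqref{eq:hyp}. Let $\Psi(t,x,z,\xi)$ be measurable, and Lipschitz continuous in $(z,\xi)\in\R^{1+d}$ with constant $\beta(t)$, where $\beta\in L^2(0,T)$.

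\begin{proposition}
	Let $u_1,u_2\in L^2(0,T;V)\cap H^1(0,T;V')$ solve
	\[
		\partial_tu=\dv(A\nabla u)+\Psi(t,x,u,\nabla u),
	\]
	and put $\varepsilon=\norm{u_1(T)-u_2(T)}$. If $\varepsilon=0$, then $u_1=u_2$.
	If $0<\varepsilon<1$ and $u_1(0)-u_2(0)$ lies in the unit ball of $V$, then
	\[
		\norm{u_1(0)-u_2(0)}\le\Big(\frac{K+1}{\abs{\log\varepsilon}}\Big)^{1/K},
	\]
	where $K$ is the constant of Theorem~\ref{thm:BU}.
\end{proposition}
\begin{proof}
	The difference $u_1-u_2$ satisfies \eqref{eq:ineq}, which gives the first assertion.
	For the second we may assume $\delta=\norm{u_1(0)-u_2(0)}\in(0,1]$.
	Then \eqref{eq:lower} gives $\abs{\log\varepsilon}\le\abs{\log\delta}+K\delta^{-K}\le(K+1)\delta^{-K}$.
\end{proof}

\end{document}
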